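# Fibres and images of gradient maps: a sharp form of the Brion–Miebach–Stötzel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miebach and Stötzel proved that the gradient map of a real-analytic gradient $G$-manifold has discrete fibres modulo $K$ if and only if a minimal parabolic subgroup $P$ has an open orbit. We remove the analyticity assumption and replace "discrete" by a sharp bound: each fibre has at most $\nu\le 2^r$ points, where $\nu$ is the number of open $P$-orbits and $r$ is at most the real rank of $G$. For proper gradient maps the value $\nu$ is attained over the whole relative interior of the image. We extend the theorem to arbitrary complexity, and we prove the nonabelian convexity theorem for every connected smooth gradient manifold with proper gradient map.

## 1. Introduction

### Setting

Let $U$ be a compact Lie group. Suppose that $U^{\mathbb C}$ acts holomorphically on a Kähler manifold $Z$, and that $U$ preserves the Kähler form and has an equivariant moment map. Let $G=K\exp\mathfrak p$ be a connected closed compatible subgroup of $U^{\mathbb C}$, so that $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. We may assume that $U$ and $Z$ are connected.

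A *gradient manifold* is a connected, $G$-stable, locally closed $C^\infty$ submanifold $X\subset Z$. Its gradient map is $\Phi=\mu_{\mathfrak p}:X\to\mathfrak p$. We assume neither compactness nor analyticity.

Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a closed Weyl chamber $\mathfrak a_+$. Let $P=MAN$ be the minimal parabolic subgroup for which $\mathfrak n$ is the sum of the *negative* root spaces. Let $\pi(x)$ be the point of $\mathfrak a_+$ that is $K$-conjugate to $\Phi(x)$. Put
$$\Delta=\pi(X)=\Phi(X)\cap\mathfrak a_+,\qquad X_\xi=\pi^{-1}(\xi)/K=\Phi^{-1}(\xi)/K_\xi\quad(\xi\in\mathfrak a_+).$$
The $X_\xi$ are the fibres of $X/K\to\mathfrak p/K$. Define
$$c=\min_{x\in X}\operatorname{codim}Px,\qquad r=\dim X/K-c .$$
We shall see that $0\le r\le\dim\mathfrak a$. The manifold $X$ is *spherical* if $c=0$.

### Previous results

For compact $X=Z$ and $G=U^{\mathbb C}$, Brion [Br] and Huckleberry–Wurzbacher [HW] proved that $X$ is spherical if and only if each $X_\xi$ has at most one point.

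Miebach and Stötzel [MS] proved, for real-analytic $X$ and $\Phi$, that $X$ is spherical if and only if the fibres of $X/K\to\mathfrak p/K$ are discrete, either on a nonempty open set or everywhere. To my knowledge this is still the strongest result on these fibres for general gradient manifolds. They asked whether a spherical $X$ has finitely many $G$- and $P$-orbits.

Finiteness of orbits is known for homogeneous spaces (Kimelfeld, Matsuki, Bien and Krötz–Schlichtkrull; see [KS]) and for algebraic varieties [KZ]. For varieties, the local structure theorem [KKS, KK] describes the open real $P$-orbits. In the split case, [CT] parametrizes them using the 2-torsion of a torus. The real locus of a symplectic toric manifold is a $2^r$-sheeted branched cover of its polytope; see [CC].

Convexity of $\Delta$ is known for complex manifolds [K2], for real loci [OS], for irreducible semialgebraic subsets of projective space [HSch], and in further special cases [BG, W]. The general case is left open in [HSS], and [BR] notes that it was unknown even for abelian $G$.

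### New results

**Theorem A.** *For a gradient manifold $X$ the following are equivalent.*

1. *The map $X/K\to\mathfrak p/K$ has discrete fibres on some nonempty open set.*
2. *$X$ is spherical.*
3. *Every $X_\xi$ has at most $2^r$ points.*
4. *Every point has a $G$-stable open neighbourhood containing only finitely many $P$-orbits.*

*If these hold, then the number $\nu$ of open $P$-orbits satisfies*
$$|X_\xi|\le\nu\le2^r\le 2^{\dim\mathfrak a}\qquad\text{for all }\xi .$$
*Moreover, each fibre of $\pi$ lies in a single $U$-orbit, and $X$ is automatically a real-analytic submanifold of $Z$.*

**Theorem B.** *Let $X$ be spherical and $\Phi$ proper. Then $X/K$ is a union of $\nu$ closed subsets, one for each open $P$-orbit, and each maps homeomorphically onto $\Delta$. These subsets are disjoint over the relative interior $\Delta^\circ$, so*
$$|X_\xi|=\nu\qquad\text{for every }\xi\in\Delta^\circ .$$
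*In particular, a proper gradient map separates the $K$-orbits if and only if $P$ has an open dense orbit.*

**Theorem C.** *Let $X$ be any gradient manifold.*

*(a) Every $X_\xi$ has covering dimension at most $c$. On a dense open subset of $X/K$ the fibres are manifolds of dimension exactly $c$.*

*(b) If $\Phi$ is proper, then $\Delta$ is a convex, locally polyhedral set of dimension $r$. The image of each fibre of $\pi$ in $Z/U$ is connected. For $x$ in a residual subset of $X$ we have $\Delta=\mathfrak a_+\cap\Phi(\overline{Px})$.*

The bound $2^r$ is attained for every $r$. By Theorem A, a compact spherical $X$ has finitely many $P$-orbits. A noncompact one can have infinitely many $G$-orbits (Section 8). This settles the question of [MS].

In [MS], $G$ may be disconnected, with $X/G$ connected. Passing to $G^0$ and a component of $X$ does not affect (1) or (2). In that generality Theorem A bounds the fibres by $[G:G^0]\,2^r$, so it contains their theorem.

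## 2. Preliminaries

We use standard structure theory [Kn], including $K_\xi=MK_\xi^0$ for $\xi\in\mathfrak a_+$. We write $\theta$ for the Cartan involution, and $\zeta x$ for the value at $x$ of the vector field induced by $\zeta$.

The gradient of $\langle\Phi,\eta\rangle$ at $x$ is $\eta x$. Hence
$$\ker d\Phi_x=(\mathfrak px)^\perp,\qquad \operatorname{im}d\Phi_x=(\mathfrak p_x)^\perp. \tag{2.1}$$

We use four known facts. The first holds because $\langle\Phi,\eta\rangle$ increases along its gradient flow. The next two are due to Heinzner, Schwarz and Stötzel [HS, HSt]; see [HSS, §3] for submanifolds.

* **(F1)** If $\Phi(x)=\Phi(gx)=0$ and $g=ke^\eta$ with $k\in K$, $\eta\in\mathfrak p$, then $\eta x=0$.
* **(F2)** If $\Phi(x)=0$, then $H=G_x$ is compatible. There are a completely reducible $H$-module $W$, an $H$-stable open neighbourhood $S$ of $0\in W$, and an equivariant open embedding $G\times_HS\to X$ sending $[e,0]$ to $x$.
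* **(F3)** The closure of a $G$-orbit meets $\Phi^{-1}(0)$ in at most one $K$-orbit.
* **(F4)** [KS, Theorem 1.1] If a closed connected subgroup of a connected semisimple group has an open orbit on the quotient by a minimal parabolic subgroup, then it has finitely many orbits there.

Fact (F4) is used only for condition (4) of Theorem A.

As in [MS], we use shifting. For $\xi\in\mathfrak p$ let $L=K_\xi\exp\mathfrak p_\xi$ be its centralizer. Let $Q=Q_\xi=L\ltimes R$, where $\operatorname{Lie}R$ is the sum of the negative eigenspaces of $\operatorname{ad}\xi$. Then $P\subset Q$ when $\xi\in\mathfrak a_+$.

The space $G/Q=K/K_\xi$ is a gradient manifold in the flag manifold $U\xi$, with gradient map $kQ\mapsto-\operatorname{Ad}(k)\xi$ [HSt]. Thus $X\times G/Q$ has the gradient map
$$\Psi_\xi(x,kQ)=\Phi(x)-\operatorname{Ad}(k)\xi .$$
Writing $\tilde x=(x,eQ)$, we have
$$\Psi_\xi(kq\tilde x)=\operatorname{Ad}(k)\bigl(\Phi(qx)-\xi\bigr)\qquad(k\in K,\ q\in Q). \tag{2.2}$$

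**Lemma 2.1.** *Let $\Phi(x)=\xi$.*

*(a) If $q\in Q$ and $\Phi(qx)=\xi$, then $q=ke^\eta$ with $k\in K_\xi$, $\eta\in\mathfrak p_\xi$ and $\eta x=0$. In particular, $H=Q_x$ is a compatible subgroup of $L$.*

*(b) The closure of a $Q$-orbit meets $\Phi^{-1}(\xi)$ in at most one $K_\xi$-orbit.*

*(c) There are $S\subset W$ as in (F2) and an $H$-map $\iota:S\to X$ with $\iota(0)=x$ which induces a diffeomorphism of $Q\times_HS$ onto an open set $\Omega\subset X$.*

*Proof.* Parts (a) and (b) are (F1) and (F3) for $\Psi_\xi$.

For (c), apply (F2) at $\tilde x$. The group $H\subset L$ preserves the open cell $\theta(R)Q/Q$. After shrinking $S$, we may therefore write the image of $[e,s]$ as $(\iota_1(s),n(s)Q)$, where $n(s)\in\theta(R)$ and $n(hs)=hn(s)h^{-1}$.

Precompose with the automorphism $[g,s]\mapsto[gn(s)^{-1},s]$. The embedding becomes $[g,s]\mapsto(g\iota(s),gQ)$, with $\iota(s)=n(s)^{-1}\iota_1(s)$. Now take the fibres over $eQ$. ∎

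We call $\Omega$ a *local model* when $\xi\in\mathfrak a_+$. The sets $G\Omega$ cover $X$.

**Lemma 2.2.** *The set $X_{\max}$ of points whose $P$-orbit has codimension $c$ is open and dense.*

*Proof.* Openness is clear. Let $\Omega$ be a local model. Let $d$ be the largest dimension of a $P$-orbit in $G\Omega$, and let $D\subset G\Omega$ be the open set where it is attained.

By analyticity on the connected group $G$, the set $D$ is dense in every $G$-orbit that it meets. Hence $D$ meets $\Omega$. The action of $P$ on $Q\times_HW$ is analytic, and $M$ permutes the components transitively because $Q=MQ^0$. So $D\cap\Omega$ is dense in $\Omega$. Since $\overline D\supset GD$, it follows that $D$ is dense in $G\Omega$.

Therefore $d$ is the same for any two sets $G\Omega$ that overlap. As $X$ is connected, $d=\dim X-c$. ∎

## 3. Proof of Theorem C(a)

Let $X'$ be the set of points near which $\pi$ takes values in a single open face $\sigma$ of $\mathfrak a_+$. It is open and dense, because the set of simple roots vanishing at $\pi(x)$ can only shrink when $x$ is perturbed. Since $K\sigma\cong K/K_\sigma\times\sigma$ is a submanifold of $\mathfrak p$, the map $\pi$ is smooth on $X'$.

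Part (a) of the next lemma is a variant of [MS, §4].

**Lemma 3.1.** *Let $x\in X'$ and $\xi=\Phi(x)\in\mathfrak a_+$.*

*(a) If $\alpha$ is a root with $\alpha(\xi)=0$, then $\mathfrak g_\alpha x=0$. Hence $Q_\xi x=Px$ and $\mathfrak k_\xi x=\mathfrak mx$.*

*(b) $\operatorname{rk}d\pi_x=\dim\mathfrak ax$ and $\operatorname{rk}d\Phi_x=\dim K\xi+\dim\mathfrak ax$.*

*(c) $T_xX=(\mathfrak a+\mathfrak n)x\oplus\ker d\Phi_x$.*

*Proof.* Let $\sigma$ be the open face containing $\xi$. Since $[\mathfrak k,\xi]=\mathfrak p_\xi^\perp$, we have
$$\mathfrak p_\xi^\perp\subset\operatorname{im}d\Phi_x\subset\mathfrak p_\xi^\perp\oplus\operatorname{span}\sigma .$$
The map $d\pi_x$ is the $\mathfrak a$-component of $d\Phi_x$, which has rank $\dim\mathfrak ax$. This gives (b).

By (2.1), $\mathfrak p_x\supset\mathfrak p_\xi\cap\sigma^\perp$. Suppose $\alpha(\xi)=0$ and $\zeta\in\mathfrak g_\alpha$. Then this space contains $\zeta-\theta\zeta$ and the vector of $\mathfrak a$ dual to $\alpha$. Their bracket is a nonzero multiple of $\zeta+\theta\zeta$, so $\zeta x=0$. These root spaces generate a connected normal subgroup $L_n\subset L$ with $L=MAL_n$ and $\mathfrak k_\xi\subset\mathfrak m+\operatorname{Lie}L_n$. This gives (a).

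For (c), let $\zeta\in\mathfrak a+\mathfrak n$ have root components $\zeta_\alpha$ and Cartan components $\zeta_{\mathfrak k},\zeta_{\mathfrak p}$. Since the roots of $\mathfrak n$ are negative,
$$\langle d\Phi(\zeta x),\zeta_{\mathfrak p}\rangle=|\zeta_{\mathfrak p}x|^2+\langle[\zeta_{\mathfrak k},\xi],\zeta_{\mathfrak p}\rangle=|\zeta_{\mathfrak p}x|^2+\sum_\alpha|\alpha(\xi)|\,|(\zeta_\alpha)_{\mathfrak p}|^2 .$$
If $d\Phi(\zeta x)=0$, then $\zeta_{\mathfrak p}x=0$, and $\zeta_{\mathfrak k}x=0$ by (a). So the sum in (c) is direct.

The same computation shows that the isomorphism $\mathfrak a+\mathfrak n\to\mathfrak p$, $\zeta\mapsto\zeta_{\mathfrak p}$, maps $(\mathfrak a+\mathfrak n)_x$ into $\mathfrak p_x$. Hence $\dim(\mathfrak a+\mathfrak n)x\ge\dim\mathfrak px=\operatorname{rk}d\Phi_x$, and the sum is all of $T_xX$. ∎

**Generic fibres.** Let $X_{\rm gen}\subset X'$ be the $K$-stable dense open set on which the $K$-orbit type and the rank of $d\Phi$ are locally constant. Take $x\in X_{\rm gen}$ with $\xi=\Phi(x)\in\mathfrak a_+$.

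Near $x$, the fibre $\Phi^{-1}(\xi)$ is a manifold with constant $K_\xi$-orbit type. So near $[x]$ the space $X_\xi$ is a manifold of dimension
$$e=\dim\ker d\Phi_x-\dim\mathfrak k_\xi x .$$
By Lemma 3.1(a) and (c), the $P$-orbits through nearby points of the fibre have codimension $e$, and they fill a neighbourhood of $x$. Lemma 2.2 gives $e=c$.

Lemma 3.1(b) now gives $\operatorname{codim}Kx=c+\dim\mathfrak ax$. Thus
$$x\in X_{\max},\qquad r=\dim\mathfrak ax=\operatorname{rk}d\pi_x . \tag{3.1}$$

**Arbitrary fibres.** Assign to $x\in\Phi^{-1}(\xi)$ the *type* $(\dim Q_x,\#\pi_0(Q_x))$. Both entries are finite by Lemma 2.1(a).

In the local model at $x$, the $Q$-stabilizer of $[q,w]$ is conjugate to $H_w$. Its type is lexicographically at most that of $H$, with equality exactly when $w\in W^H$. So the points of a given type form a locally closed subset of $X_\xi$. Near $[x]$, the subset containing $[x]$ maps continuously to $W^H$. This map is injective by Lemma 2.1(a).

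Since $W^H$ has an invariant complement, every $H$-orbit in $W$ has codimension at least $\dim W^H$. The same then holds for the $Q$- and $P$-orbits in $\Omega$. By Lemma 2.2, $\dim W^H\le c$.

The space $X_\xi$ is locally compact and second countable. It is therefore a countable union of compact sets that embed in $\mathbb R^c$. The sum theorem of dimension theory gives $\dim X_\xi\le c$. ∎

## 4. Doubling

Let $\bar Z$ be $Z$ with the opposite complex structure. The group $U^{\mathbb C}\times\overline{U^{\mathbb C}}$ is a complexification of $U\times U$, and it acts holomorphically on $\hat Z=Z\times\bar Z$.

Let $\tau$ denote the exchange of factors, both in $\hat Z$ and in the group. It is antiholomorphic. We identify $Z$ and $U^{\mathbb C}$ with the fixed sets of $\tau$, which are the diagonals. The complex structure of the doubled Lie algebra sends $\zeta\in\mathfrak g$ to $J\zeta=(i\zeta,-i\zeta)$. Put $\mathfrak g^{\mathbb C}=\mathfrak g\oplus J\mathfrak g$.

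Let $\hat K\subset U\times U$ be the closure of the connected subgroup with Lie algebra $\mathfrak k+J\mathfrak p$, and let $\hat{\mathfrak p}=\mathfrak p+J\mathfrak k$. Then $\hat K$ normalizes $\hat{\mathfrak p}$ and $\mathfrak g^{\mathbb C}$. The group $\hat G=\hat K\exp\hat{\mathfrak p}$ is connected, closed, compatible and $\tau$-stable.

Use half the product metric on $\hat Z$ and half the product inner product on the Lie algebra. If $m:Z\to i\mathfrak u$ is the $U^{\mathbb C}$-gradient map, then the $\hat G$-gradient map $\hat\Phi(z,z')$ is the projection of $(m(z),m(z'))$ to $\hat{\mathfrak p}$. Diagonal elements are orthogonal to $J\mathfrak k$, so
$$\hat\Phi|_X=\Phi . \tag{4.1}$$
Note that two points of $Z$ in the same $\hat K$-orbit lie in the same $U$-orbit.

## 5. Proof of Theorem A

The implication (1)⇒(2) follows from Theorem C(a), and (3)⇒(1) is trivial. The implication (4)⇒(2) holds because orbits of positive codimension have measure zero.

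From now on let $X$ be spherical. Then $X_{\max}$ is the union of the open $P$-orbits, and it is dense.

### Step 1: $X$ is analytic

Consider a local model at $x$. It contains an open $Q$-orbit, so the Zariski open set $W^\circ=\{w:\mathfrak hw=W\}$ is nonempty and hence dense.

Choose a holomorphic chart of $Z$ at $x$ that linearizes the compact group $U_x$. Since $H$ is compatible, $\mathfrak h\subset\mathfrak u_x+i\mathfrak u_x$, so $\mathfrak h$ acts linearly in this chart. On a small ball in $W$ we get
$$d\iota_w(\zeta w)=\zeta\iota(w)\qquad(\zeta\in\mathfrak h).$$
The homogeneous Taylor terms $\iota_k$ of $\iota$ at $0$ satisfy the same identity.

For $w\in W^\circ$ choose $\zeta\in\mathfrak h$ with $\zeta w=w$. Then $\zeta\iota_k(w)=k\,\iota_k(w)$, so at most $\dim Z$ of the vectors $\iota_k(w)$ are nonzero. Any finite set of nonzero polynomials is simultaneously nonzero somewhere on $W^\circ$. Hence only finitely many $\iota_k$ are nonzero.

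For small $w\in W^\circ$, the curve $\gamma(t)=\iota(tw)-\sum_k t^k\iota_k(w)$ is flat at $0$ and satisfies $t\gamma'=\zeta\gamma$. Therefore $\gamma(1)=t^{-\zeta}\gamma(t)$, which tends to $0$ as $t\to0$.

By density, $\iota=\sum_k\iota_k$ near $0$. So $X$ is analytic near $x$, and translation by $K$ gives analyticity everywhere.

### Step 2: $X_{\max}$ lies in one complex orbit

Let $P^{\mathbb C}\subset\hat G$ be the connected subgroup with Lie algebra $(\mathfrak m+\mathfrak a+\mathfrak n)^{\mathbb C}$.

By Step 1, a neighbourhood in $X$ of any point has a connected complexification $V\subset\hat Z$. By the identity theorem, the vector fields of $P^{\mathbb C}$ are tangent to $V$. They span $TV$ outside a proper analytic subset, and in particular at the points of $X_{\max}$ in that neighbourhood.

The complement of this analytic subset is connected, and the $P^{\mathbb C}$-orbits partition it into open sets. So it lies in one orbit. Since $X_{\max}$ is dense and $X$ is connected, all of $X_{\max}$ lies in one $P^{\mathbb C}$-orbit.

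Consequently $X$ lies in the closure of that orbit. For $\xi\in\mathfrak a_+$, the group $P^{\mathbb C}$ is contained in the parabolic subgroup $\hat Q_\xi=\hat L\hat R$ of $\hat G$. By (4.1) and Lemma 2.1(b) for $\hat G$, the set $\Phi^{-1}(\xi)$ lies in one $\hat K$-orbit. Hence $\pi^{-1}(\xi)$ lies in one $U$-orbit.

### Step 3: $\nu\le2^r$

This is the analogue of the 2-torsion count for varieties. Fix $x\in X_{\rm gen}$ with $\xi=\Phi(x)\in\mathfrak a_+$, and let $y\in X_{\max}$. By (3.1), Step 2 and Lemma 3.1(a),
$$y\in P^{\mathbb C}x=M^0A\,R^{\mathbb C}\exp(J\mathfrak a)\exp(J\mathfrak m)\,x .$$
After moving $y$ within its $P$-orbit, we may write $y=nlx$. Here $n\in R^{\mathbb C}$ and $l=e^{J\eta}e^{J\zeta}$, with $\eta\in\mathfrak a$ and $\zeta\in\mathfrak m$.

Both $x$ and $y$ are fixed by $\tau$, and $\tau(l)=l^{-1}$. So the element
$$q=l\,\tau(n)^{-1}n\,l\in\hat Q_\xi$$
fixes $x$. Lemma 2.1(a) for $\hat G$ gives $q\in\hat L$. Therefore $\tau(n)^{-1}n\in\hat L\cap\hat R=\{e\}$, which means $n\in R$.

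Now $q=e^{2J\eta}e^{2J\zeta}$ is the Cartan decomposition of $q$. By the same lemma, $J\zeta$ vanishes at $x$, and hence $e^{2J\eta}x=x$. We have shown that
$$y\in Pe^{J\eta}x,\qquad 2\eta\in\Lambda:=\{\eta'\in\mathfrak a:e^{J\eta'}x=x\}.$$

The group $\Lambda$ is closed in $\mathfrak a$ and has identity component $\mathfrak a_x$. By (3.1), $\Lambda/\mathfrak a_x$ is a discrete subgroup of an $r$-dimensional vector space. The point $e^{J\eta}x$ depends only on $\eta$ modulo $\Lambda$. Thus
$$\nu\le|\tfrac12\Lambda/\Lambda|\le2^r .$$

### Step 4: $|X_\xi|\le\nu$

Let $O_1,\dots,O_\nu$ be the open $P$-orbits, and let
$$\Sigma_i=\text{the image of }\overline{O_i}\cap\Phi^{-1}(\mathfrak a_+)\text{ in }X/K . \tag{5.1}$$
These sets are closed, and they cover $X/K$ because $X_{\max}$ is dense. By Lemma 2.1(b), $\pi$ is injective on each $\Sigma_i$. So $|X_\xi|\le\nu$, which proves (3).

Finiteness of the fibres passes to invariant submanifolds. By (1)⇒(2) we obtain:

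$(*)$ *Every nonempty $G$-stable locally closed submanifold of a spherical gradient manifold contains a relatively open $P$-orbit.*

### Step 5: local finiteness

In a local model put $X_1=L\times_HS$, so that $\Omega\cong R\times X_1$. Since $P=(P\cap L)R$, the open $(P\cap L)$-orbits are dense in $X_1$. Thus every component of $X_1$ is a spherical gradient $L^0$-manifold. By $(*)$ for $L^0$, every nonempty $H$-stable locally closed submanifold of $S$ contains a relatively open $H$-orbit.

Let $W_d=\{w:\dim\mathfrak hw=d\}$, and suppose it is nonempty. It is an $H$-stable semialgebraic cone. Let $W_d'$ be the set of points near which it is a smooth submanifold of dimension $\dim W_d$. This is a nonempty $H$-stable cone, so it meets $S$. By the previous paragraph, $\dim W_d=d$.

The $H$-stable set $W_d\setminus W_d'$ lies in a semialgebraic set of dimension less than $d$, so it is empty. Thus all orbits in $W_d$ are open in $W_d$. Since $W_d$ has finitely many components, $H$ has finitely many orbits in $W$.

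It follows that $G\Omega$ consists of finitely many $G$-orbits. By Baire's theorem each such orbit $Gy$ is locally closed. By $(*)$ it contains an open $P$-orbit.

Let $C\subset P$ be the connected centre of $G$. Lemma 2.1(c), applied to $C$, shows that $Cy$ is locally closed. So the subgroup $G_yC=\{g:gy\in Cy\}$ is locally closed, hence closed. Apply (F4) to the identity component of $G_yC/C$ in $G/C$. We conclude that $P\backslash G/G_y$ is finite. This proves (4). ∎

## 6. Morse theory of a proper gradient map

In this section $Y$ is any gradient manifold with proper gradient map $\Psi$, and $f=\frac12|\Psi|^2$. We apply Section 4 to its ambient Kähler manifold, which we again call $Z$. The gradient of $f$ at $y$ is $\Psi(y)y$.

The connectivity arguments of Atiyah [A] and Kirwan [K1, K2] need the absence of critical points of index one. Here such points do occur, and sublevel sets can be disconnected. We show that the sublevel sets are connected modulo a suitable equivalence relation.

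### The equivalence relation

Since $Z=\hat Z^\tau$, the Taylor series at $y$ of a smooth complex-valued function on $Z$ is a formal holomorphic function on $\hat Z$. For $y\in Y$, the functions vanishing on $Y$ therefore define a formal complex submanifold $\mathcal Y_y$ of $\hat Z$ at $y$.

Concretely, suppose that in a holomorphic chart $\tau$ is conjugate linear and $Y$ is the graph of $\phi$. Then $\mathcal Y_y$ is the graph of the complexified Taylor series of $\phi$. Each finite jet of $\mathcal Y_y$ depends continuously on $y$, and $g\mathcal Y_y=\mathcal Y_{gy}$ for $g\in G$.

For $y,y'\in Y$ write $y\approx y'$ if there is $u\in\hat K$ with
$$uy=y'\quad\text{and}\quad u\mathcal Y_y=\mathcal Y_{y'} .$$
This is an equivalence relation, and it is closed because $\hat K$ is compact. By (4.1), it implies $\Psi(y')=\operatorname{Ad}(u)\Psi(y)$, and so $f(y')=f(y)$.

An *$s$-class* is a class of the equivalence relation on $\{f<s\}$ generated by $\approx$ and by paths in $\{f<s\}$. The $s$-classes are open.

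**Lemma 6.1.** *Suppose $y$ is not a local minimum of $f$, and let $s=f(y)$. Then $y$ has an open neighbourhood $B$ with the following properties.*

*(a) $B$ contains no local minimum of $f$, and $B\cap\{f<s\}$ lies in one $s$-class.*

*(b) $B\cap G\{f<s\}$ is dense in $B$.*

*(c) If $y\approx y'$, then there are pairs $z\approx z'$ in $\{f<s\}$ arbitrarily close to $(y,y')$.*

*Proof.* Put $\beta=\Psi(y)$, and let $u$ realize $y\approx y'$. For (a) and (b) we take $u=e$.

First suppose $\beta y\ne0$. Then $f$ is a coordinate near $y$, which gives (a). For small $t>0$, the map $e^{-t\beta}$ sends a neighbourhood of $y$ into $\{f<s\}$, which gives (b). The element $u$ also realizes $e^{-t\beta}y\approx e^{-t\Psi(y')}y'$, which gives (c).

From now on suppose $\beta y=0$.

*Step 1: a supply of equivalent points.* Put $\tau'=u^{-1}\tau u$. The stabilizer of $y$ in the compact group $\hat K\rtimes\langle\tau\rangle$ contains $\tau$, $\tau'$ and $\exp(\mathbb RJ\beta)$. Averaging a holomorphic chart over this stabilizer gives a holomorphic chart, with values in $T_y\hat Z$, in which its elements are unitary or antiunitary.

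In this chart $\beta$ acts as a Hermitian operator. It commutes with $\tau$. It also commutes with $\tau'$, because $\operatorname{Ad}(u)\beta=\Psi(y')\in\mathfrak p$.

The space $T=T_y\mathcal Y_y$ is stable under $\tau$, $\tau'$ and $\beta$. Near $y$, the manifolds $Y$ and $u^{-1}Y$ are the graphs of smooth maps
$$\phi:T^\tau\to(T^\perp)^\tau,\qquad\phi':T^{\tau'}\to(T^\perp)^{\tau'},$$
defined near $0$. Both maps commute with the local flow of $\beta$. Since $u\mathcal Y_y=\mathcal Y_{y'}$, they have the same complexified Taylor polynomials $\phi_m:T\to T^\perp$ of each order $m$. These polynomials commute with $e^{t\beta}$ for real $t$, hence for complex $t$.

Let $v\in T^\tau$ be small, with $\beta v=-\lambda v$ and $\lambda>0$. We claim that
$$v'=e^{i\vartheta}v\in T^{\tau'},\ \vartheta\in\mathbb R\quad\Longrightarrow\quad(v,\phi(v))\approx u\,(v',\phi'(v')). \tag{6.1}$$

To prove this, use equivariance and Taylor's theorem. For $m\ge k$ and $t\to+\infty$,
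$$\|D^k(\phi-\phi_m)(v)\|\le e^{(k+1)\|\beta\|t}\,\|D^k(\phi-\phi_m)(e^{-\lambda t}v)\|=O\bigl(e^{((k+1)\|\beta\|-\lambda(m+1-k))t}\bigr).$$
The left side does not depend on $t$, so it vanishes for large $m$. Thus $\phi$ and $\phi_m$ have the same $k$-jet at $v$ for all large $m$. The same holds for $\phi'$ and $\phi_m$ at $v'$.

Choose $t\in\mathbb R$ with $e^{tJ\beta}v=v'$. The element $e^{tJ\beta}\in\hat K$ preserves the graph of every $\phi_m$. Hence $ue^{tJ\beta}$ realizes the equivalence in (6.1).

*Step 2: the shape of $f$.* This follows the local analysis of [K1, HSS]. Use $T^\tau=T_yY$ as coordinates on $Y$ via the graph, so that $\beta$ acts linearly. Let $T_{\ge0}\subset T_yY$ be the sum of its nonnegative eigenspaces, and put
$$\mathcal N=(\mathfrak gy+T_{\ge0})^\perp\subset T_yY .$$
This space is $\beta$-stable, and $\beta$ is negative definite on it. The Hessian of $f$ at $y$ is $v\mapsto|d\Psi(v)|^2+\langle\beta v,v\rangle$. By (2.1), it is negative definite on $\mathcal N$.

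The algebra $\mathfrak g$ is the sum of $\mathfrak k$ and the nonnegative eigenspaces of $\operatorname{ad}\beta$. So $\mathcal N^\perp=\mathfrak ky+T_{\ge0}$. For a suitable subspace $\mathfrak k'\subset\mathfrak k$, the map
$$\mathfrak k'\times\mathcal N\times T_{\ge0}\to Y,\qquad(\kappa,n,w)\mapsto e^\kappa(n+w)$$
is therefore a chart near $0$. In it, $f$ is a function $F(n,w)$ independent of $\kappa$.

For small $w\in T_{\ge0}$, the curve $e^{-t\beta}w$ converges to a point of $\ker\beta$. The function $\langle\Psi,\beta\rangle$ does not increase along this curve, and it equals $|\beta|^2$ on $\ker\beta$. Hence $\langle\Psi(w),\beta\rangle\ge|\beta|^2$, and Cauchy–Schwarz gives
$$F(0,w)\ge s . \tag{6.2}$$
Since $y$ is not a local minimum, it follows that $\mathcal N\ne0$.

Choose a small $\varepsilon>0$, and then a small $\delta>0$, such that for $|w|\le\delta$:

* $F(\cdot,w)$ has negative definite Hessian on $|n|\le\varepsilon$;
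* $F(n,w)<s$ when $|n|=\varepsilon$.

Let $B=\{|\kappa|<\delta,\ |n|<\varepsilon,\ |w|<\delta\}$.

*Step 3: proof of (a) and (b).* Strict concavity excludes local minima in $B$.

If $F(n,w)<s$, then $n\neq0$ by (6.2). By concavity and (6.2), $F$ stays below $s$ as $n$ moves radially out to $|n|=\varepsilon$. We may then move $\kappa$ and $w$ to $0$. So every point of $B\cap\{f<s\}$ is joined within $\{f<s\}$ to the $\varepsilon$-sphere of $\mathcal N$.

If $\dim\mathcal N\ge2$, this sphere is connected. If $\dim\mathcal N=1$, its two points are equivalent by (6.1) with $u=e$. This proves (a).

If $n\ne0$, then for $t\ge0$ the flow $e^{-t\beta}$ enlarges $|n|$ to $\varepsilon$ without enlarging $|w|$. So $e^\kappa(n+w)\in G\{f<s\}$. This proves (b).

*Step 4: proof of (c).* The complexification $\mathcal N^{\mathbb C}$ is the sum of the negative eigenspaces of $\beta$ in $T\cap(\mathfrak g^{\mathbb C}y)^\perp$. It is therefore stable under both $\tau$ and $\tau'$.

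The unitary operator $\tau\tau'$ commutes with $\beta$ and is inverted by conjugation with $\tau$. As $\tau$ is conjugate linear, each joint eigenspace of $\beta$ and $\tau\tau'$ in $\mathcal N^{\mathbb C}$ is $\tau$-stable. So there is a joint eigenvector $0\ne v\in\mathcal N$.

Then $\tau'v$ is a unit multiple of $v$, so some $e^{i\vartheta}v$ is fixed by $\tau'$. Apply (6.1) to small multiples of $v$. The resulting points lie in $\{f<s\}$, because the Hessian is negative definite on $\mathcal N$. ∎

**Proposition 6.2.** *Let $Y_s=\{f\le s\}$.*

*(a) Every $Y_s/{\approx}$ is connected.*

*(b) Every local minimum of $f$ is a global minimum.*

*(c) If $s>\min f$, then $G\{f<s\}$ is dense in $Y$.*

*Proof.* (a) Each $Y_s/{\approx}$ is compact Hausdorff. Say that $b$ and $b'$ are *separated in $Y_s$* if some open and closed $\approx$-saturated subset of $Y_s$ contains $b$ but not $b'$.

Suppose they are separated in $Y_{s_0}$. Let $I$ be the set of $s\ge s_0$ for which they are separated in $Y_s$. This is an interval. It is bounded because $Y$ is path connected.

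It has no largest element. Indeed, for $s\in I$ the two pieces of $Y_s$ have disjoint saturated open neighbourhoods in $Y_{s+1}$. By compactness, these cover $Y_{s+\varepsilon}$ for some $\varepsilon>0$. Thus $I=[s_0,s_1)$ with $s_1>s_0$.

Let $V$ be the $s_1$-class of $b$. A finite chain of paths and equivalences in $\{f<s_1\}$ lies in some $Y_s$ with $s<s_1$. Hence $b'\notin V$. Since the classes are open, $\overline V\cap\{f<s_1\}=V$, and so $b'\notin\overline V$.

Let $y\in\overline V$ with $f(y)=s_1$. Then $y$ is not a local minimum. Lemma 6.1(a) gives $B\cap Y_{s_1}\subset\overline V$. Lemma 6.1(c) shows that every $y'\approx y$ lies in $\overline V$. Thus $\overline V$ is open, closed and saturated in $Y_{s_1}$. So $s_1\in I$, a contradiction.

(b) The local minima with value $s$ form an open subset of $Y_s$. By Lemma 6.1(a) and (c), this subset is also closed and saturated. By (a), it is empty or all of $Y_s$. In the second case $s=\min f$.

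(c) Let $D$ be the complement of the closure of $G\{f<s\}$. It is open and $G$-stable. If $D\ne\emptyset$, then $f|_{\overline D}$ attains a minimum $s_1\ge s$ at some point $y$. By (b), $y$ is not a local minimum of $f$ on $Y$. By Lemma 6.1(b), $D$ meets $G\{f<s_1\}$, and hence meets $\{f<s_1\}$. This is a contradiction. ∎

## 7. Proofs of Theorems C(b) and B

Assume that $\Phi$ is proper. Then $\Delta$ is closed and every $\Psi_\xi$ is proper.

### Proof of Theorem C(b)

**Connectedness.** Let $\xi\in\Delta$. By Proposition 6.2(a), $\Psi_\xi^{-1}(0)/{\approx}$ is connected. Projection to $X$ induces a continuous map from this space onto the image of $\pi^{-1}(\xi)$ in $Z/U$. So that image is connected.

**Generic orbit closures.** Following the Borel-orbit polytopes of [GS], put
$$\Delta(x)=\mathfrak a_+\cap\Phi(\overline{Px}).$$
This set is closed. By properness, (2.2) and $G=KP$, we have for $\xi\in\mathfrak a_+$
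$$\xi\in\Delta(x)\iff\inf_{p\in P}|\Phi(px)-\xi|=0\iff\inf_{g\in G}|\Psi_\xi(g\tilde x)|=0 .$$

Let $\xi\in\Delta$ and $\varepsilon>0$. For any nonempty open $V\subset X$, the set $G(V\times\{eQ\})$ is open. By Proposition 6.2(c), it meets $\{|\Psi_\xi|<\varepsilon\}$. Hence the open set $P\{|\Phi-\xi|<\varepsilon\}$ is dense in $X$.

Intersect these sets over $\varepsilon=1/j$ and over a countable dense set of $\xi\in\Delta$. We obtain a residual set of points $x$ with $\Delta(x)=\Delta$.

**Convexity.** It suffices to show that each $\Delta(x)$ is convex. We use convex functions on the Hadamard manifold $K\backslash G$, in the manner of [KLM, Hi]. Let $o$ be its base point.

The Kempf–Ness function $\psi_\xi$ of $\tilde x$ is the restriction to $G$ of the integral of the moment map [Mu]. It is characterized by $\psi_\xi(o)=0$ and
$$\frac d{dt}\psi_\xi(Ke^{t\eta}g)=\langle\Psi_\xi(e^{t\eta}g\tilde x),\eta\rangle\qquad(\eta\in\mathfrak p).$$
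It is geodesically convex, and $|\nabla\psi_\xi(Kg)|=|\Psi_\xi(g\tilde x)|$. By (2.2) and $G=KP$, it depends affinely on $\xi\in\mathfrak a_+$.

For a smooth convex function $\psi$ on $K\backslash G$,
$$\inf|\nabla\psi|=0\iff\psi+\varepsilon\,d(o,\cdot)\text{ is bounded below for every }\varepsilon>0 .$$
The forward implication follows from $\psi(a)\ge\psi(b)-|\nabla\psi(b)|\,d(a,b)$. For the converse, $\psi+2\varepsilon\,d(o,\cdot)$ attains a minimum, and there $|\nabla\psi|\le2\varepsilon$.

The right-hand condition is preserved by convex combinations. So $\Delta(x)$ is convex.

**Dimension.** By convexity, $\Delta^\circ$ lies in one open face of $\mathfrak a_+$. Thus the open set $X^\circ=\pi^{-1}(\Delta^\circ)$ lies in $X'$, and $\pi:X^\circ\to\Delta^\circ$ is a smooth surjection. By Sard's theorem it has rank $\dim\Delta$ on a nonempty open set. That set meets $X_{\rm gen}$, so (3.1) gives $\dim\Delta=r$.

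**Polyhedrality.** For $x\in\Phi^{-1}(\mathfrak a_+)$ define the affine subspace
$$E_x=\Phi(x)+(\mathfrak a\cap\mathfrak a_x^\perp).$$
Only finitely many $E_x$ occur when $x$ ranges over a compact set. To see this, apply the slice theorem at $x_0\in Z$ to the compact torus $\overline{\exp(i\mathfrak a)}$. Only finitely many algebras $\mathfrak a_x$ occur near $x_0$. The zero set of each is, in a small ball, a connected submanifold through $x_0$. On it $\langle\mu_{\mathfrak p},\eta\rangle$ is constant for $\eta\in\mathfrak a_x$. So near $x_0$ the algebra $\mathfrak a_x$ determines $E_x$.

Let $\Pi\subset\mathfrak a_+$ be a compact polytope, and let $\rho:\Pi\to\Delta$ be the nearest-point map, which is continuous. Take $\xi\in\Pi$ and $x\in\Phi^{-1}(\rho(\xi))$. We use the standard inequality $|\operatorname{Ad}(k)\gamma-\xi|\ge|\gamma-\xi|$ for $\gamma,\xi\in\mathfrak a_+$ (see [MS, §5.2]).

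It shows that $\tilde x$ minimizes $|\Psi_\xi|^2$. Thus $\tilde x$ is critical, and $\rho(\xi)-\xi\in\mathfrak a_x$. In other words, $\rho(\xi)$ is the orthogonal projection of $\xi$ onto $E_x$.

So at each point $\rho$ agrees with one of finitely many affine maps. Add the identity to this list. Subdivide $\Pi$ into finitely many relatively open convex polyhedral cells, on each of which any two of these maps agree everywhere or nowhere. By continuity, $\rho$ equals a single one of the maps on each cell.

The fixed set $\Delta\cap\Pi$ of $\rho$ is therefore a union of cells. Being compact and convex, it is a polytope. ∎

*Remark.* This also answers, for proper $\Phi$, the question in [HSS, §1] whether a connected $X$ can have several open pre-strata. By Proposition 6.2(c), the label of an open pre-stratum is a point of $\Delta$ of least norm. By convexity that point is unique.

### Proof of Theorem B

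Use the sets $\Sigma_i$ of (5.1). Each open orbit $O_i$ contains a point $x$ with $\Delta(x)=\Delta$. So $\pi:\Sigma_i\to\Delta$ is a proper continuous bijection, hence a homeomorphism.

We claim that $O_i$ itself meets $\Phi^{-1}(\xi)$ for every $\xi\in\Delta^\circ$.

First let $\xi$ be a regular value of $\pi:X^\circ\to\Delta^\circ$. Then $\pi^{-1}(\xi)$ is a submanifold with tangent spaces $\ker d\pi$. By Theorem A it is a finite union of $K$-orbits. For $x\in\Phi^{-1}(\xi)$ we get $\ker d\Phi_x\subset\mathfrak kx$, and hence
$$\ker d\Phi_x=\mathfrak k_\xi x=\mathfrak mx .$$
By Lemma 3.1(c), $Px$ is open. So the nonempty set $\overline{O_i}\cap\Phi^{-1}(\xi)$ lies in $O_i$.

Now let $\xi\in\Delta^\circ$ be arbitrary. By Sard's theorem, $\xi=\frac12(\xi_0+\xi_1)$ for two regular values $\xi_0,\xi_1\in\Delta^\circ$. All three points define the same group $Q$. Fix $x\in O_i$ and let $H=Q_x$. This group acts isometrically on $K\backslash G$ from the right, and it preserves the gradients of the $\psi_{\xi_j}$.

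By the regular case, $\psi_{\xi_j}$ has a nonempty set $\mathcal M_j$ of minima. By (F1), $\mathcal M_j$ is a single $H$-orbit. Translation by $h\in H$ changes $\psi_{\xi_j}$ by a constant, and evaluating on $\mathcal M_j$ shows that this constant is zero. So $\psi_{\xi_j}$ is $H$-invariant.

The points at distance $1$ from $\mathcal M_0$ form a set that is compact modulo $H$. By convexity there is therefore $\delta>0$ with
$$\psi_{\xi_0}\ge\min\psi_{\xi_0}+\delta\,d(\cdot,\mathcal M_0)\qquad\text{wherever }d(\cdot,\mathcal M_0)\ge1 .$$
Since $\psi_{\xi_1}$ is bounded below, the sublevel sets of $\psi_\xi=\frac12(\psi_{\xi_0}+\psi_{\xi_1})$ are compact modulo $H$. So $\psi_\xi$ attains its minimum. By (2.2), $\Phi(px)=\xi$ for some $p\in P$. This proves the claim.

Finally, choose $x_i\in O_i\cap\Phi^{-1}(\xi)$ for each $i$. If $x_j\in Kx_i$, then Lemma 3.1(a) gives $x_j\in K_\xi x_i\subset Qx_i=Px_i$, so $i=j$. Thus the $\Sigma_i$ are disjoint over $\Delta^\circ$, and $|X_\xi|=\nu$ there.

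The last assertion of the theorem follows from Theorem A and the density of $X_{\max}$. ∎

## 8. Examples

**The bound is sharp.** Let $G=\mathrm{SL}_2(\mathbb R)^r$ act on $X=\mathbb P^1(\mathbb C)^r$. The open $P$-orbits are the $2^r$ products of upper and lower half-planes, and $\dim X/K=\dim\mathfrak a=r$. By Theorem B, every fibre over $\Delta^\circ$ has exactly $2^r$ points.

**Local finiteness cannot be improved to finiteness.** Let $v_n=(n,n(n-1)/2)$ for $n\in\mathbb Z$. These are the vertices of an infinite convex polygon. At each vertex the edge vectors $v_{n\pm1}-v_n$ form a basis of $\mathbb Z^2$. The normal fan defines a smooth toric surface $Z$, covered by charts $\mathbb C^2$ with coordinates $z^{v_{n\pm1}-v_n}$.

On the $n$-th chart consider
$$\log\sum_{m\in\mathbb Z}e^{-|v_m|^2}\,|z^{v_m-v_n}|^2 .$$
Each $z^{v_m-v_n}$ is a monomial of degree $O(|v_m|)$ in the two coordinates, so the series converges to a real-analytic function. The monomials include $1$ and both coordinates, so its logarithm is strictly plurisubharmonic.

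On overlaps these potentials differ by pluriharmonic functions. They therefore define an $(S^1)^2$-invariant real-analytic Kähler form. Up to a constant factor, a moment map is the average of the $v_m$ weighted by the terms of the series.

Thus $X=Z$ is a real-analytic spherical gradient manifold for $G=(\mathbb C^*)^2$. It has infinitely many fixed points, one in each chart.
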